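\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intrograph}{Theorem~\ref{thm:graph}}
\newtheorem*{introcnf}{Theorem~\ref{thm:cnf}}

\newcommand{\card}[1]{\left\lvert #1 \right\rvert}
\newcommand{\var}{\mathtt{var}}
\newcommand{\cla}{\mathtt{cla}}
\newcommand{\core}{\mathtt{core}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\val}[2]{\langle #1,\, #2 \rangle}

\title{Exact counting on CNF formulas and graphs\\ with a hidden linear structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many counting problems can be solved in polynomial time along a linear
ordering of bounded MIM-width. Finding such an ordering is NP-hard, and no
approximation algorithm is known. We show that the ordering is not needed.
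Given only a graph on $n$ vertices of linear MIM-width $k$, we compute its
weighted independence polynomial exactly, in deterministic time
$n^{\bigoh(k^2)}$. It follows that {\sc \#SAT}, weighted model counting and
{\sc MaxSAT} are solvable in polynomial time, from the formula alone, for CNF
formulas of bounded signed linear MIM-width. Dominating sets and list
$H$-colorings can be counted in the same way. For example, we count the models
of monotone formulas whose incidence graph is a circular arc bigraph or a
$d$-trapezoid bigraph, without recognizing these graphs. The algorithm combines
component caching with Gaussian elimination. It solves linear systems whose
unknowns are the counts of subinstances, and the ordering appears only in the
proof that these systems determine the answer.
\end{abstract}

\section{Introduction}

Counting the satisfying assignments of a CNF formula ({\sc \#SAT}) is \#P-hard
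already for monotone 2-CNF formulas, where it amounts to counting the
independent sets of a graph \cite{Val79}. The problem is solvable in polynomial
time when the incidence graph $I(F)$ of the formula $F$ has bounded treewidth
\cite{SS10} or bounded clique-width \cite{SS13}, and when $F$ is
$\beta$-acyclic \cite{BCM15}. In each of these cases the algorithm first
computes a decomposition or an elimination ordering and then works along it.

S\ae{}ther, Telle and Vatshelle \cite{STV14} went well beyond clique-width.
They solve {\sc \#SAT} and weighted {\sc MaxSAT} in polynomial time along any
decomposition of polynomial $\mathtt{ps}$-width, and in particular along any
decomposition of $I(F)$ of bounded MIM-width \cite{Vat12}. The new classes they
exhibit are the interval, circular arc and $d$-trapezoid bigraphs, all of which
have \emph{linear} decompositions of bounded MIM-width. Their algorithm must be
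handed the decomposition, and they ask how to obtain it for the last two classes.

In general, obtaining it has turned out to be hard. Bergougnoux, Bonnet and
Duron \cite{BBD25} proved that deciding whether the linear MIM-width is at most
$k$ is NP-hard for a fixed $k$, and Dupr\'e la Tour, Lafond and Ndiaye
\cite{DLN25} proved this for $k=2$. No polynomial-time algorithm is known that,
for fixed optimum, finds an ordering of any bounded width. Gaspers,
Papadimitriou, S\ae{}ther and Telle \cite{GPST16} showed that recognition is
NP-hard even for interval bigraphs with one edge missing at each clause.

It has therefore been unclear whether these instances are easy to count, or
only easy for someone who holds a solution to a hard ordering problem. We show
that they are easy. Our main result is stated for graphs.

\begin{intrograph}
There is a deterministic algorithm that, given a graph $G$ on $n$ vertices and
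rational vertex weights $\lambda_v$, computes the polynomial
$\sum_{I} t^{\card I}\prod_{v\in I}\lambda_v$, where $I$ ranges over the
independent sets of $G$. If $G$ has linear MIM-width at most $k$, where
$k\geq 1$, the runtime is $n^{\bigoh(k^2)}$ times a polynomial in the bit length
of the weights. The algorithm receives neither $k$ nor an ordering.
\end{intrograph}

We know of no earlier polynomial-time algorithm for this problem for any fixed
$k\geq 2$. The exponent has to grow with $k$ unless $\mathrm{FPT}=\mathrm{W}[1]$,
even if an ordering is given \cite{FGR20}. For formulas we measure induced
matchings between literals and clauses, which gives the \emph{signed} linear
MIM-width.

\begin{introcnf}
Given only a CNF formula $F$ of size $s$ and signed linear MIM-width at most
$k$, where $k\geq1$, we can solve {\sc \#SAT} and {\sc MaxSAT} in time
$s^{\bigoh(k^2)}$. Up to a factor polynomial in the length of the weights, the
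same holds for model counting with rational weights on the literals, and for
weighted {\sc MaxSAT} with weights in unary.
\end{introcnf}

Two clauses \emph{clash} if one contains a literal and the other its negation.
The signed width is bounded whenever $I(F)$ has bounded linear MIM-width and
$F$ has no large set of pairwise clashing clauses. For such formulas, and in
particular for all monotone ones, we get polynomial-time algorithms on the
classes asked about in \cite{STV14} and on those of \cite{GPST16}. We do not
remove the decomposition from the theorem of \cite{STV14} in full. Non-linear
decompositions, unrestricted signs and polynomial $\mathtt{ps}$-width are not
covered here.

The algorithm is short. Let $P(U)$ be the weighted number of independent sets
inside a vertex set $U$. We write down the branching identity
$P(U)=P(U-u)+\lambda_uP(U\setminus N[u])$ for all sets $U$ having a description
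by $\bigoh(k^2)$ vertices, substitute the values of the connected components
already counted, and solve the resulting linear system. The family of sets is
not closed under branching, and we make no claim that most of the unknowns are
determined. We show that each table entry of the dynamic program along the
hidden ordering equals a certain \emph{linear combination} of unknowns, and that
the system forces these combinations to obey the recurrence of the dynamic
program. The coefficients depend on the ordering, but Gaussian elimination does
not need to know them.

Several ingredients have precedents. Component caching for {\sc \#SAT} was
analyzed by Bacchus, Dalmao and Pitassi \cite{BDP03}. Searching by linear algebra
through all derivations of bounded complexity is the method of Clegg, Edmonds and
Impagliazzo \cite{CEI96}. Chen and Dalmau \cite{CD05} decide constraint
satisfaction problems of bounded generalized hypertree width without a
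decomposition. The representation of neighborhoods across a cut by few vertices
is due to Belmonte and Vatshelle \cite{BV13}. The main new ingredient is
Lemma~\ref{lem:expansion}, which chooses these vertices in a way that allows exact
counting and can be described without knowing the cut.

Section~\ref{sec:framework} contains the definitions and
Section~\ref{sec:algorithm} the algorithm. In Section~\ref{sec:analysis} we
analyze it along the hidden ordering and prove Theorem~\ref{thm:graph}. In
Section~\ref{sec:cnf} we prove Theorem~\ref{thm:cnf} and apply the results to
classes of formulas and graphs. Section~\ref{sec:conclusion} lists open problems.

\section{Framework}\label{sec:framework}

Let $G$ be a simple graph with vertex set $V$, where $n=\card V\geq 2$. For
$S\subseteq V$, let $N(S)$ be the set of vertices having a neighbor in $S$. Note
that $N(S)$ may meet $S$. We put $N[S]=S\cup N(S)$, and write $S+v$ and $S-v$ for
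$S\cup\{v\}$ and $S\setminus\{v\}$. A set $S$ is \emph{connected} if $G[S]$ is
nonempty and connected, and the \emph{components} of $S$ are the vertex sets of
the components of $G[S]$. For a statement $\phi$, the bracket $[\phi]$ is $1$ if
$\phi$ holds and $0$ otherwise.

Given rational weights $\lambda_v$, let $\lambda^I=\prod_{v\in I}\lambda_v$ and
\[
  P(U)=\sum_{I\subseteq U,\ I\text{ independent}}\lambda^I .
\]
Then $P(\emptyset)=1$, the value $P(U)$ is the product of $P(C)$ over the
components $C$ of $U$, and
\begin{equation}\label{eq:branch}
  P(U)=P(U-u)+\lambda_u\,P(U\setminus N[u])\qquad\text{for }u\in U.
\end{equation}
We call the weights \emph{small} if $\card{\lambda_v}\leq 1/(2n)$ for all $v$. In
that case $\card{P(U)-1}\leq(1+\frac1{2n})^n-1<1$, so $P(U)\neq0$ for every $U$.

\subsection{Cuts and linear MIM-width}

A \emph{cut} is an ordered partition $(A,B)$ of $V$, where either part may be
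empty. Its \emph{MIM-value} is the size of a largest induced matching in the
bipartite graph $G[A,B]$ formed by the edges between $A$ and $B$. Moving one
vertex across a cut changes the MIM-value by at most one. An ordering
$v_1,\dots,v_n$ of $V$ defines the cuts $(A_i,B_i)$ with
$A_i=\{v_1,\dots,v_i\}$, for $0\leq i\leq n$. Its \emph{width} is the largest
MIM-value of these cuts, and the \emph{linear MIM-width} of $G$ is the smallest
width of an ordering.

\begin{lemma}[\cite{BV13}]\label{lem:rep}
Let $(A,B)$ have MIM-value at most $k$ and let $S\subseteq A$. Every inclusion
minimal $X\subseteq S$ with $N(X)\cap B=N(S)\cap B$ has at most $k$ elements. The
same holds with $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
By minimality each $x\in X$ has a neighbor in $B$ adjacent to no other vertex of
$X$. These edges form an induced matching of $G[A,B]$.
\end{proof}

\subsection{Plain sets, masks and named sets}

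The algorithm works with three families of vertex sets. They depend on $G$ and
on an integer $k\geq1$, but not on any cut. Put $r=2k^2+6k$.

A set $K$ is \emph{plain} if it is a component of $V\setminus N(Z)$ for some $Z$
with $\card Z\leq r$. Equivalently, $K$ is connected and, for some such $Z$, the
set $N(Z)$ avoids $K$ and contains $N(K)\setminus K$. The components of $V$ are
plain.

Number the vertices arbitrarily, once and for all. For $W\subseteq V$ define a
linear order $\prec_W$ on $V$ as follows. First come the vertices of $N(W)$, and
then the components of $V\setminus N(W)$, one after the other. The numbering
decides the order inside each of these groups, and the components are sorted by
their least vertex. We only use that \emph{each component of $V\setminus N(W)$ is
an interval of $\prec_W$}. Let $T_W(x)=\{u\in V: x\prec_W u\}$. A \emph{mask} is a
set of the form
\begin{equation}\label{eq:mask}
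  M=N(Y_0)\ \cup\ \bigcup_{i=1}^{p}\bigl(N(Y_i)\cap T_W(x_i)\bigr),
\end{equation}
where $\card W\leq2k$, $0\leq p\leq k$, the $x_i$ are vertices, and
$\card{Y_i}\leq k$ for $0\leq i\leq p$. The empty set is a mask.

Finally, a set is \emph{named} if it has the form
\[
  V\setminus\bigl(N(S)\cup M\cup M'\cup D\bigr),
\]
where $M$ and $M'$ are masks, $\card S\leq r+3k+1$ and $\card D\leq2k+1$.

A member of any of the three families is specified by $\bigoh(k^2)$ vertices, so
all of them can be listed in time $n^{\bigoh(k^2)}$.

\section{Counting by Gaussian elimination}\label{sec:algorithm}

We compute $P(K)$ for the plain sets $K$ in order of size. Fix such a $K$, and
call a set \emph{known} if it is plain and a proper subset of $K$. For
$S\subseteq K$ let $\core(S)$ be the union of the components of $S$ that are not
known. We take an unknown $\xi_Q$ for each nonempty $Q\subseteq K$, put
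$\xi_\emptyset=1$, and define
\[
  L(S)=\xi_{\core(S)}\cdot\prod_{C\text{ a known component of }S}P(C).
\]
In particular $L(\emptyset)=1$ and $L(K)=\xi_K$. For a named set $U$, let $U_K$
be the union of those components of $U$ that are contained in $K$. The linear
system $\Sigma_K$ consists of the equations
\begin{equation}\label{eq:system}
  L(U_K)=L(U_K-u)+\lambda_u\,L(U_K\setminus N[u])
\end{equation}
for all named $U$ and all $u\in U_K$. Only $n^{\bigoh(k^2)}$ unknowns occur in
it, and the others are ignored by the algorithm.

\begin{center}
\begin{tabular}{|l|}
\hline
Procedure 1: Computing $P(V)$\\
\hline\hline
\textbf{input:} a graph $G$, rational weights $\lambda$, an integer $k\geq1$\\
\textbf{output:} $P(V)$, or \texttt{fail}\\
\hline\hline
1.\quad list the plain sets and the named sets\\
2.\quad \textbf{for} each plain set $K$, in order of nondecreasing size, \textbf{do}\\
3.\qquad\quad build $\Sigma_K$ from the stored values $P(C)$\\
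4.\qquad\quad \textbf{if} all solutions of $\Sigma_K$ give $\xi_K$ the same value\\
5.\qquad\qquad\quad \textbf{then} store this value as $P(K)$\\
6.\qquad\qquad\quad \textbf{else return} \texttt{fail}\\
7.\quad \textbf{return} the product of $P(K)$ over the components $K$ of $V$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:sound}
On every input, Procedure~1 returns either $P(V)$ or \texttt{fail}. Its runtime is
$n^{\bigoh(k^2)}$ times a polynomial in the bit length of the weights.
\end{lemma}

\begin{proof}
Suppose the values stored before $K$ is treated are correct. The assignment
$\xi_Q=P(Q)$ gives $L(S)=P(S)$ for all $S\subseteq K$, so it solves $\Sigma_K$ by
(\ref{eq:branch}). Hence a value stored for $K$ is correct too. The coefficients
of $\Sigma_K$ are thus built from weights and true values of $P$, and they have
polynomial bit length. Lines 4 and 5 are carried out by Gaussian elimination
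over the rationals, in time polynomial in the size of the system.
\end{proof}

\section{Following the hidden ordering}\label{sec:analysis}

In this section we show that Procedure~1 does not fail if the weights are small
and $G$ has linear MIM-width at most $k$.

We first give the idea. The dynamic program along an ordering computes $P$ on
sets $A\setminus N(Y)$, where $(A,B)$ is a cut of the ordering and $Y\subseteq B$.
Such a set need not be named. We sort its independent sets $I$ by at most $k$
\emph{witnesses} $X\subseteq I$ that have the same neighbors in $B$ as $I$.
Deleting $N(X)$ then disconnects the vertices available to $I$ from $B$. To count
each $I$ once we must break ties between choices of $X$, which we do by forbidding
a mask. A mask also deletes vertices of $B$, since it is defined without reference
to the cut, and we cannot tell on which side a remaining component lies. The
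orders $\prec_W$ ensure that all components left in $B$ are plain. They therefore
contribute a constant factor, and a constant factor does not affect a linear
equation.

\subsection{Expansions of a cut}

A pair $(X,M)$ is \emph{good} for a cut $(A,B)$ if $X\subseteq A$,
$\card X\leq k$, $M$ is a mask, and the following hold.
\begin{itemize}
\item[(G1)] $N(A\setminus M)\cap B\subseteq N(X)$.
\item[(G2)] For every connected $C\subseteq B\setminus(M\cup N(X))$ there is a set
  $Y_C$ of at most $k(k+1)$ vertices such that $N(Y_C)\cap C=\emptyset$ and
  $N(C)\cap M\subseteq N(X\cup Y_C)$.
\end{itemize}
An \emph{expansion} of $(A,B)$ is a finite list $\mathcal E$ of triples $(c,X,M)$,
with $c$ an integer and $(X,M)$ good for $(A,B)$, such that
\begin{equation}\label{eq:unity}
  \sum_{(c,X,M)\in\mathcal E}c\,[X\subseteq I]\,[I\cap M=\emptyset]=1
  \qquad\text{for all }I\subseteq A.
\end{equation}
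It is important that $I$ ranges over all subsets, independent or not. Expansions
are never computed, so their length is irrelevant.

\begin{lemma}\label{lem:expansion}
Every cut $(A,B)$ of MIM-value at most $k$ has an expansion.
\end{lemma}

\begin{proof}
Let $\sigma$ range over the sets $N(I)\cap B$ with $I\subseteq A$. By
Lemma~\ref{lem:rep} we can fix $X_\sigma\subseteq A$ and
$Y_\sigma\subseteq B\setminus\sigma$, each of size at most $k$, with
\[
  N(X_\sigma)\cap B=\sigma\qquad\text{and}\qquad
  N(Y_\sigma)\cap A=N(B\setminus\sigma)\cap A .
\]
Thus a vertex of $A$ lies outside $N(Y_\sigma)$ if and only if all its neighbors
in $B$ belong to $\sigma$. Put $W_\sigma=X_\sigma\cup Y_\sigma$, and write
$\prec_\sigma$ and $T_\sigma$ for $\prec_{W_\sigma}$ and $T_{W_\sigma}$.

Given $I\subseteq A$, let $\sigma=N(I)\cap B$ and scan $I$ in the order
$\prec_\sigma$. Discard a vertex whenever the current set without it still has
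neighborhood $\sigma$ in $B$. Let $X$ be the final set, and call $(\sigma,X)$ the
\emph{label} of $I$. Then $X$ is inclusion minimal with $N(X)\cap B=\sigma$, so
$\card X\leq k$.

Now take any $\sigma$ and any
$X=\{x_1\prec_\sigma\dots\prec_\sigma x_p\}\subseteq A$ with $p\leq k$ and
$N(X)\cap B=\sigma$. Put $\sigma_i=\sigma\setminus N(\{x_1,\dots,x_{i-1}\})$. We
claim that $I$ has label $(\sigma,X)$ if and only if
\begin{itemize}
\item[(a)] $X\subseteq I$ and $I\cap N(Y_\sigma)=\emptyset$, and
\item[(b)] for each $i$, some vertex of $\sigma_i$ has no neighbor in
  $I\cap T_\sigma(x_i)$.
\end{itemize}
If $I$ has this label then (a) is clear, and (b) says that $x_i$ was kept when it
was scanned. Conversely, (a) gives $N(I)\cap B=\sigma$. Suppose the scan has so
far kept exactly the vertices of $X$ that it has met. If the next vertex is not in
$X$ it is discarded, as all of $X$ is still present. If it is $x_i$ it is kept, by
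(b). This proves the claim.

By inclusion and exclusion, the indicator of condition (b) for the index $i$ is
\[
  \sum_{\emptyset\neq Y_i\subseteq\sigma_i}(-1)^{\card{Y_i}+1}\,
  [I\cap N(Y_i)\cap T_\sigma(x_i)=\emptyset].
\]
In each term, keep the sign and replace $Y_i$ by a subset of size at most $k$ with
the same neighbors in $A$, using Lemma~\ref{lem:rep}. Multiply these $p$ sums by
the indicator of (a), expand, and sum over all pairs $(\sigma,X)$. As each $I$ has
exactly one label, we obtain an identity of the form (\ref{eq:unity}). Each of its
sets $M$ is a mask (\ref{eq:mask}) with $W=W_\sigma$ and $Y_0=Y_\sigma$.

It remains to check that each pair $(X,M)$ is good. Since $M\supseteq N(Y_\sigma)$,
the neighbors in $B$ of $A\setminus M$ lie in $\sigma=N(X)\cap B$, which is (G1).
For the same reason $V\setminus N(W_\sigma)$ contains no edge between $A$ and $B$.

Let $C$ be as in (G2). It avoids $\sigma$ and $N(Y_\sigma)$, and hence
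$N(W_\sigma)$. So $C$ lies in a component $Q$ of $V\setminus N(W_\sigma)$, and
$Q\subseteq B$. As $Q$ is an interval of $\prec_\sigma$ and contains no $x_i$, it
is either contained in or disjoint from each $T_\sigma(x_i)$. Let $Y_C$ be the
union of $Y_\sigma$ and those $Y_i$ for which $Q\subseteq T_\sigma(x_i)$. Then
$\card{Y_C}\leq k(k+1)$ and $M\cap Q=N(Y_C)\cap Q$. In particular $N(Y_C)$ avoids
$C$.

Finally let $u\in N(C)\cap M$. If $u\in Q$, then $u\in N(Y_C)$. If $u\in A$, then
$u$ has a neighbor in $C\subseteq B\setminus\sigma$, so $u\in N(Y_\sigma)$. If
$u\in B\setminus Q$, then $u\in N(W_\sigma)$ because $u$ has a neighbor in $Q$, so
$u$ lies in $N(Y_\sigma)$ or in $\sigma\subseteq N(X)$. In all cases
$u\in N(X\cup Y_C)$.
\end{proof}

\subsection{Equations on one side of a cut}

For the rest of the analysis assume that the weights are small. Fix a plain set
$K$, say a component of $V\setminus N(Z)$ with $\card Z\leq r$, and fix an
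\emph{arbitrary} solution $\xi$ of $\Sigma_K$. Unknowns that do not occur in
$\Sigma_K$ get arbitrary values. Then $L(S)$ is a number for every $S\subseteq K$,
and our aim is to prove $L(K)=P(K)$.

Call $E\subseteq K$ \emph{tame} if $L(E)=L(E-u)+\lambda_uL(E\setminus N[u])$ for
all $u\in E$.

\begin{lemma}\label{lem:tame}
Let $(A,B)$ be a cut of MIM-value at most $k$ and let $(X,M)$ be good for it. Let
$(X',M')$ be good for a cut $(A',B')$ with $B\subseteq B'$. Let $Y\subseteq B$, and
let $H,D\subseteq A$ have size at most $2k+1$, with
$N(X\cup X')\cap B\subseteq N(H)$. Then
\[
  E=(K\cap A)\setminus\bigl(N(Y)\cup N(H)\cup M\cup M'\cup D\bigr)
\]
is tame.
\end{lemma}

\begin{proof}
We may assume $E\neq\emptyset$. By Lemma~\ref{lem:rep} choose $Y^*\subseteq B$ and
$X^*\subseteq A$, each of size at most $k$, with
\begin{align*}
  N(Y^*)\cap A&=N\bigl(Y\cup(Z\cap B)\bigr)\cap A,\\
  N(X^*)\cap B&=N\bigl(H\cup(Z\cap A)\bigr)\cap B .
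\end{align*}
Consider the named set
\[
  U=V\setminus\bigl(N\bigl((Z\cap A)\cup H\cup Y^*\bigr)\cup M\cup M'\cup D\bigr).
\]
The set $U\cap B$ avoids $N(X\cup X')$, and $U\cap A$ avoids $M$. By (G1), every
component of $U$ therefore lies in $A$ or in $B$. We have
\[
  U\cap A=A\setminus\bigl(N(Z)\cup N(Y)\cup N(H)\cup M\cup M'\cup D\bigr).
\]
Since this set avoids $N(Z)$, each of its components is contained in $K$ or
disjoint from $K$. The union of those contained in $K$ is $E$.

Let $C\subseteq B$ be a component of $U$. We show that $C$ is plain. Condition
(G2) applies to $C$ for both good pairs, and gives sets $Y_C$ and $Y'_C$. Put
\[
  Z_C=X^*\cup Y^*\cup X\cup X'\cup Y_C\cup Y'_C .
\]
Then $\card{Z_C}\leq4k+2k(k+1)=r$, and $N(Z_C)$ avoids $C$. Let
$u\in N(C)\setminus C$, so that $u\notin U$. If $u\in M\cup M'$, then
$u\in N(Z_C)$ by (G2). Otherwise $u\in B$, because by (G1) no vertex of
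$A\setminus M$ has a neighbor in $C$. Then $u\notin D$, so $u$ lies in
$N((Z\cap A)\cup H\cup Y^*)\cap B\subseteq N(X^*\cup Y^*)$. Thus $N(Z_C)$ contains
$N(C)\setminus C$, and $C$ is plain. Also $C\neq K$, since $K$ meets $A$.

It follows that $U_K=E\cup J$, where $J\subseteq B$ is a union of known components
of $U_K$. For $u\in E$ these are also components of $U_K-u$ and of
$U_K\setminus N[u]$. Equation (\ref{eq:system}) for $U$ and $u$ thus reads
\[
  P(J)\,L(E)=P(J)\,L(E-u)+\lambda_u\,P(J)\,L(E\setminus N[u]).
\]
The weights are small, so we can divide by $P(J)$.
\end{proof}

\subsection{Refining by an expansion}

For $X\subseteq V$ and $R\subseteq K$ define
\[
  \val XR=\begin{cases}
    \lambda^X\,L(R\setminus N[X]) & \text{if $X\subseteq R$ and $X$ is independent,}\\
    0 & \text{otherwise.}
  \end{cases}
\]
This is what the solution $\xi$ takes to be the total weight of the independent
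sets $I$ with $X\subseteq I\subseteq R$. If $R\setminus N[X]$ is tame, then for
every vertex $u$
\begin{equation}\label{eq:split}
  \val XR=\val X{R-u}+\val{X+u}R .
\end{equation}
Indeed, all three terms vanish unless $X$ is an independent subset of $R$. In that
case, if $u\in R\setminus N[X]$, then (\ref{eq:split}) is the definition of
tameness multiplied by $\lambda^X$. For any other $u$, one term on the right is
zero and the other equals $\val XR$.

\begin{lemma}\label{lem:refine}
Let $X\subseteq V$ and $R\subseteq K$. Let $(c_j,X_j,M_j)$ be finitely many
triples of an integer and two vertex sets, such that
$\sum_jc_j[X_j\subseteq I][I\cap M_j=\emptyset]=1$ for all $I\subseteq R$. Suppose
that $R\setminus(M_j\cup N(H)\cup D)$ is tame whenever
\[
  X\subseteq H\subseteq D\subseteq X\cup X_j\subseteq R\setminus M_j .
\]
Then $\val XR=\sum_jc_j\val{X\cup X_j}{R\setminus M_j}$.
\end{lemma}

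\begin{proof}
We may assume $X\subseteq R$, as otherwise all terms are zero. Put
$R_j=R\setminus M_j$ and $\mathcal I=\{I:X\subseteq I\subseteq R\}$. An index $j$
with $X\cup X_j\not\subseteq R_j$ contributes zero to the conclusion, and zero to
the assumed identity for $I\in\mathcal I$. We drop these indices.

For $S\in\mathcal I$ let $f_S(I)=[I\subseteq S]$, a function on $\mathcal I$. These
functions are linearly independent, since the inclusion matrix of $\mathcal I$ is
triangular with ones on the diagonal. By inclusion and exclusion the assumed
identity says that
\[
  f_R=\sum_jc_j\sum_{T\subseteq X_j\setminus X}(-1)^{\card T}f_{R_j\setminus T}.
\]
By linear independence, each $f_S$ has the same total coefficient on both sides.
The equation therefore remains true when every $f_S$ is replaced by the number
$\val XS$. So it suffices to show
\[
  \val{X\cup X_j}{R_j}=\sum_{T\subseteq X_j\setminus X}(-1)^{\card T}\val X{R_j\setminus T}.
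\]
For this, remove the vertices $u$ of $X_j\setminus X$ from the first argument one
at a time, using (\ref{eq:split}) in the form
$\val{H+u}{R'}=\val H{R'}-\val H{R'-u}$. In each application
$X\subseteq H\subseteq X\cup X_j$ and $R'=R_j\setminus T$ for some
$T\subseteq X_j$. The set $R'\setminus N[H]$ is then tame by the hypothesis, with
$D=H\cup T$.
\end{proof}

\subsection{From one cut to the next}

\begin{lemma}\label{lem:sweep}
If $G$ has linear MIM-width at most $k$, then $L(K)=P(K)$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_n$ be an ordering of width at most $k$. For $i<n$ let
$\mathcal E_i$ be an expansion of $(A_i,B_i)$, given by
Lemma~\ref{lem:expansion}. Since $B_n=\emptyset$, the single triple
$(1,\emptyset,\emptyset)$ is an expansion of $(A_n,B_n)$, and we take it as
$\mathcal E_n$. For $R\subseteq K\cap A_i$ put
\[
  \Phi_i(R)=\sum_{(c,X,M)\in\mathcal E_i}c\,\val X{R\setminus M}.
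\]
We prove by induction on $i$ that
\begin{equation}\label{eq:invariant}
  \Phi_i(R)=P(R)\qquad\text{whenever }R=(K\cap A_i)\setminus N(Y)
  \text{ with }Y\subseteq B_i .
\end{equation}
For $i=n$ this is the lemma. For $i=0$ we have $R=\emptyset$ and all sets $X$ are
empty, so $\Phi_0(\emptyset)=\sum c=1$ by (\ref{eq:unity}).

Let $i\geq1$ and write $v=v_i$, $(A,B)=(A_i,B_i)$ and $(A',B')=(A-v,B+v)$. Let $R$
and $Y$ be as in (\ref{eq:invariant}). Below, $(c,X,M)$ ranges over
$\mathcal E_i$ and $(c',X',M')$ ranges over $\mathcal E_{i-1}$. Put
\[
  (V_0,R_0)=(\emptyset,R-v)\qquad\text{and}\qquad(V_1,R_1)=(\{v\},R).
\]
The set $R\setminus(M\cup N[X])$ is tame by Lemma~\ref{lem:tame}, applied with both
good pairs equal to $(X,M)$ and with $H=D=X$. So (\ref{eq:split}) with $u=v$ gives
\begin{equation}\label{eq:first}
  \Phi_i(R)=\sum_{e\in\{0,1\}}\ \sum_{\mathcal E_i}c\,\val{V_e\cup X}{R_e\setminus M}.
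\end{equation}
We claim that the two expansions can be exchanged: for $e\in\{0,1\}$,
\begin{equation}\label{eq:exchange}
  \sum_{\mathcal E_i}c\,\val{V_e\cup X}{R_e\setminus M}
  =\sum_{\mathcal E_{i-1}}c'\,\val{V_e\cup X'}{R_e\setminus(M'-v)} .
\end{equation}
We show that both sides equal
\begin{equation}\label{eq:double}
  \sum_{\mathcal E_i}\sum_{\mathcal E_{i-1}}c\,c'\,
  \val{V_e\cup X\cup X'}{R_e\setminus(M\cup(M'-v))}.
\end{equation}
To each term on the right of (\ref{eq:exchange}) apply Lemma~\ref{lem:refine} with
the triples $(c,X,M)$. To each term on the left apply it with the triples
$(c',X',M'-v)$. These satisfy the required identity for every $I\subseteq A$, as
we see by applying (\ref{eq:unity}) for $\mathcal E_{i-1}$ to $I-v$. Both
applications produce (\ref{eq:double}), provided the tameness hypothesis holds.

In both, that hypothesis concerns two triples with
\begin{equation}\label{eq:compatible}
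  V_e\cup X\cup X'\subseteq R_e\setminus(M\cup(M'-v))
\end{equation}
and sets $H\subseteq D\subseteq V_e\cup X\cup X'$. We have
$H\supseteq V_e\cup X$ on the left side and $H\supseteq V_e\cup X'$ on the right
side. The set that must be tame is
$E=R_e\setminus(M\cup(M'-v)\cup N(H)\cup D)$. It does not contain $v$, because
$v\notin R_0$, and $v\in D$ if $e=1$. Hence
\[
  E=(K\cap A)\setminus\bigl(N(Y)\cup N(H)\cup M\cup M'\cup(D+v)\bigr).
\]
The sets $H$ and $D+v$ are subsets of $A$ of size at most $2k+1$. So
Lemma~\ref{lem:tame} applies once we know that
$N(X\cup X')\cap B\subseteq N(H)$.
\begin{itemize}
\item Suppose $H\supseteq V_e\cup X$. By (\ref{eq:compatible}) we have
  $X'\subseteq A\setminus M$, so $N(X')\cap B\subseteq N(X)$ by (G1) for $(X,M)$.
\item Suppose $H\supseteq V_e\cup X'$. By (\ref{eq:compatible}) we have
  $X\subseteq V_e\cup(A'\setminus M')$, so $N(X)\cap B\subseteq N(V_e\cup X')$ by
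  (G1) for $(X',M')$.
\end{itemize}
This proves (\ref{eq:exchange}).

For $e=0$ the right side of (\ref{eq:exchange}) is $\Phi_{i-1}(R-v)$. For $e=1$,
since $v\notin X'$, the definition gives
\[
  \val{X'+v}{R\setminus(M'-v)}
  =[v\in R]\,\lambda_v\,\val{X'}{(R\setminus N[v])\setminus M'}.
\]
Together with (\ref{eq:first}) we obtain
\[
  \Phi_i(R)=\Phi_{i-1}(R-v)+[v\in R]\,\lambda_v\,\Phi_{i-1}(R\setminus N[v]).
\]
Now $R-v=(K\cap A')\setminus N(Y)$ and
$R\setminus N[v]=(K\cap A')\setminus N(Y+v)$, with $Y+v\subseteq B'$. The induction
hypothesis applies to both sets, and (\ref{eq:branch}) gives $\Phi_i(R)=P(R)$.
\end{proof}

\begin{theorem}\label{thm:graph}
There is a deterministic algorithm that, given a graph $G$ on $n$ vertices and
rational vertex weights $\lambda_v$, computes the polynomial
$\sum_{I} t^{\card I}\prod_{v\in I}\lambda_v$, where $I$ ranges over the
independent sets of $G$. If $G$ has linear MIM-width at most $k$, where
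$k\geq 1$, the runtime is $n^{\bigoh(k^2)}$ times a polynomial in the bit length
of the weights. The algorithm receives neither $k$ nor an ordering.
\end{theorem}

\begin{proof}
Let $\Lambda=1+\max_v\card{\lambda_v}$ and $t_j=j/(2n^2\Lambda)$ for
$0\leq j\leq n$. The weights $t_j\lambda_v$ are small. For each $j$, run
Procedure~1 on these weights with parameter $1,2,\dots$ until it does not fail. By
Lemma~\ref{lem:sound} it then returns the value of the polynomial at $t_j$. By
Lemma~\ref{lem:sweep}, with parameter $k$ every solution of every system
$\Sigma_K$ has $\xi_K=P(K)$, so the parameter never exceeds $k$. The polynomial has
degree at most $n$, and we recover it by interpolation.
\end{proof}

\section{CNF formulas of bounded linear MIM-width}\label{sec:cnf}

Let $F$ be a CNF formula with variables $\var(F)$ and clauses $\cla(F)$. Its size
$s$ is the number of clauses plus the number of occurrences of literals. The
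incidence graph $I(F)$ joins each clause to the variables occurring in it. Given a
cut of $\var(F)\cup\cla(F)$, place both literals of each variable on the side of
that variable, and join a literal $\ell$ to a clause $C$ if $\ell\in C$ and they lie
on opposite sides. The size of a largest induced matching in this graph is the
\emph{signed MIM-value} of the cut. The \emph{signed linear MIM-width} of $F$ is
the minimum, over all orderings of $\var(F)\cup\cla(F)$, of the largest signed
MIM-value of a cut of the ordering.

\begin{theorem}\label{thm:cnf}
Given only a CNF formula $F$ of size $s$ and signed linear MIM-width at most
$k$, where $k\geq1$, we can solve {\sc \#SAT} and {\sc MaxSAT} in time
$s^{\bigoh(k^2)}$. Up to a factor polynomial in the length of the weights, the
same holds for model counting with rational weights on the literals, and for
weighted {\sc MaxSAT} with weights in unary.
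\end{theorem}

\begin{proof}
Let rational numbers $w_\ell$ and $y_C$ be given for the literals and the clauses.
We show how to compute
\[
  \Psi=\sum_{\tau}\ \prod_{\ell\text{ true under }\tau}w_\ell
  \prod_{C\text{ falsified by }\tau}y_C ,
\]
where $\tau$ ranges over the assignments of $\var(F)$. We use inclusion and
exclusion over falsified clauses, as in \cite{Iwa89}.

Let $G_F$ have a vertex for each clause and for both literals of each variable.
Join the two literals of each variable, and join each clause to its literals. In
an ordering witnessing signed width at most $k$, replace each variable by its two
literals. A cut that separates no such pair has MIM-value at most $k$, and every
other cut differs from one of these by one vertex. So $G_F$ has linear MIM-width at
most $k+1$.

Let $q=\card{\var(F)}$. An independent set of $G_F$ contains at most $q$ literals.
Those with exactly $q$ literals consist of the true literals of an assignment
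$\tau$ and any set of clauses falsified by $\tau$. Give $\ell$ the weight
$zw_\ell$ and $C$ the weight $y_C-1$. Then the coefficient of $z^q$ in
$P(V(G_F))$ is $\Psi$. We find it by Theorem~\ref{thm:graph} and interpolation at
$z=0,\dots,q$.

Setting all $y_C=0$ gives weighted model counting, and {\sc \#SAT} is the case
$w_\ell=1$. For clause weights $a_C\in\mathbb N$, set $w_\ell=1$ and
$y_C=y^{a_C}$, and interpolate in $y$. The coefficient of $y^j$ is the number of
assignments whose falsified clauses have total weight $j$, so the lowest nonzero
coefficient gives the optimum. An optimal assignment is found one variable at a
time, since setting $w_\ell=0$ forces $\ell$ to be false.
\end{proof}

To pass from the incidence graph to the signed width, let $\omega(F)$ be the size
of a largest set of pairwise clashing clauses. A nonempty monotone formula has
$\omega(F)=1$.

\begin{lemma}\label{lem:signs}
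If $I(F)$ has linear MIM-width at most $k$, then the signed linear MIM-width of
$F$ is less than $\binom{k+\omega(F)}{k}$.
\end{lemma}

\begin{proof}
Take a cut of MIM-value at most $k$ in $I(F)$, and suppose that it has a signed
induced matching $\ell_1C_1,\dots,\ell_pC_p$ with $p=\binom{k+\omega(F)}{k}$. By
the Erd\H{o}s--Szekeres bound on Ramsey numbers \cite{ES35}, there are $k+1$ of
these clauses no two of which clash. Let $C_i$ and $C_j$ be two of them. The
negation of $\ell_i$ is not in $C_j$, and if $\ell_i$ and $C_j$ are on opposite
sides then $\ell_i\notin C_j$. So no edge of $I(F)$ across the cut joins $C_j$ to
the variable of $\ell_i$. We get an induced matching of size $k+1$ across the cut
in $I(F)$, a contradiction.
\end{proof}

Following \cite{STV14}, a \emph{circular arc bigraph} is a graph $G[S,V\setminus S]$
where $G$ is an intersection graph of arcs of a circle. \emph{Interval bigraphs}
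and \emph{$d$-trapezoid bigraphs} are obtained in the same way from interval graphs
and $d$-trapezoid graphs. In the latter, each vertex has an interval on each of $d$
lines, and two vertices are nonadjacent if and only if one of them lies to the left
of the other on every line. Following \cite{GPST16}, $I(F)$ is a \emph{$d$-interval
bigraph} if it becomes an interval bigraph when at most $d$ edges are added at each
clause. Belmonte and Vatshelle \cite{BV13} showed that interval, circular arc and
$d$-trapezoid graphs have linear MIM-width at most $1$, $2$ and $d$, respectively.

\begin{corollary}\label{cor:classes}
Fix $d$ and $\omega$. Let $F$ range over the formulas with $\omega(F)\leq\omega$
for which $I(F)$ is a circular arc bigraph, a $d$-trapezoid bigraph or a
$d$-interval bigraph. Then the problems of Theorem~\ref{thm:cnf} are solvable in
polynomial time, given only $F$.
\end{corollary}

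\begin{proof}
By Lemma~\ref{lem:signs} it suffices to bound the linear MIM-width of $I(F)$. Use
an ordering of minimum width of the underlying intersection graph $G$. Split an
induced matching of $I(F)[A,B]$ into two parts, according to whether the end of an
edge in $A$ belongs to $S$. In the first two cases each part is an induced matching
of $G[A,B]$, so the width is at most $4$ or $2d$. In the third case, split instead
according to whether the end in $A$ is a clause. We may take $S$ to be the set of
variables, by placing the components of the interval bigraph on disjoint parts of
the line. Consider a part with $p$ edges. In $G$ its clauses have nested
neighborhoods among its variables, so one of them is adjacent to all $p$ variables.
This clause received $p-1$ new edges. Thus $p\leq d+1$, and the width is at most
$2d+2$.
\end{proof}

We end with two further counting problems on graphs. A \emph{list $H$-coloring} of
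$G$ is a homomorphism from $G$ to the graph $H$, which may have loops, that sends
each vertex into a prescribed list.

\begin{corollary}
Given only a graph $G$ of linear MIM-width at most $k$, where $k\geq1$, we can
count its dominating sets in time $n^{\bigoh(k^2)}$. For every fixed $H$ the same
holds for list $H$-colorings.
\end{corollary}

\begin{proof}
The dominating sets are the models of the monotone formula with a variable $x_v$
and a clause $C_v=\{x_u:u\in N[v]\}$ for each vertex $v$. Replace $v$ by $x_v,C_v$
in an ordering of width at most $k$. At a cut separating no such pair, an induced
matching splits, according to the side of its variables, into two induced matchings
across the corresponding cut of $G$. So the signed width is at most $2k+1$, and
Theorem~\ref{thm:cnf} applies.

For list colorings let $h=\card{V(H)}$. Take a vertex $(v,a)$ for each $a$ in the
list of $v$, and make the vertices with the same $v$ a clique. Join $(u,a)$ to
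$(v,b)$ if $uv$ is an edge of $G$ and $ab$ is not an edge of $H$. The colorings
correspond to the independent sets of size $n$. Replace each $v$ by its clique in
the ordering. At a cut splitting no clique, the edges of an induced matching with a
given ordered pair of colors project to an induced matching across the cut of $G$.
So the width is at most $h^2k+h$, and Theorem~\ref{thm:graph} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the mere existence of an ordering of bounded MIM-width makes
exact counting tractable, for independent sets in graphs and, with the signed
width, for models of CNF formulas. The algorithm is correct on every input, and the
width only governs its runtime.

Does Theorem~\ref{thm:graph} hold for MIM-width, with arbitrary branch
decompositions? Our proof uses linearity in Lemma~\ref{lem:sweep}, where two
consecutive cuts differ in a single vertex that can be included in the name of a
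set. At a node with two large subtrees we do not know how to do this.

Can the bound on $\omega(F)$ be dropped from Corollary~\ref{cor:classes}? When many
clauses clash, a bounded number of true literals need not satisfy all the clauses
that an assignment satisfies across a cut, so a substitute for
Lemma~\ref{lem:expansion} would be needed. The strongest statement in this direction
would be that {\sc \#SAT} can be solved, from the formula alone, in time polynomial
in its size and its $\mathtt{ps}$-width.

Finally, dynamic programming along a given ordering takes time $n^{\bigoh(k)}$. Our
exponent is quadratic because a mask uses $k$ vertices for each of $k$ witnesses. It
would be interesting to know whether this loss can be avoided.

\end{document}
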